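\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\def\pa{\partial}
\def\ep{\epsilon}
\def\la{\lambda}
\def\bla{{\bar\lambda}}
\def\bL{{\bar L}}
\def\pt{{\boldsymbol\lambda}}
\def\om{\omega}
\def\bom{{\bar\omega}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Sone{\mathbb{S}^1}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\wh{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The dispersive extended 2D Toda hierarchy]{The dispersive extended 2D Toda hierarchy and the bi-Hamiltonian flows of the Toda pencil}
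\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dispersive, tau-symmetric, bi-Hamiltonian hierarchy which contains the 2D Toda hierarchy of Ueno and Takasaki and whose dispersionless limit is the principal hierarchy of the infinite-dimensional Frobenius manifold of Carlet, Dubrovin and Mertens. This solves a problem posed by Carlet and Mertens. Then, for Lax operators of arbitrary orders, we determine all local bi-Hamiltonian flows of the Toda Poisson pencil. Every dispersionless one has exactly one bi-Hamiltonian deformation, and this deformation has an explicit Lax form.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

The theory of Dubrovin and Zhang~\cite{DZ01} attaches two integrable hierarchies to a semisimple Frobenius manifold of finite dimension: the principal hierarchy, which is of hydrodynamic type, and a dispersive deformation of it. For the quantum cohomology of $\C P^1$ the latter is the extended Toda hierarchy~\cite{CDZ04}.

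Carlet, Dubrovin and Mertens~\cite{CDM11} found an infinite-dimensional Frobenius manifold related to the 2D Toda hierarchy~\cite{UT84}. Its principal hierarchy was computed by Carlet and Mertens~\cite{CM15}. It is a large extension of the dispersionless 2D Toda hierarchy, and the main problem left open in~\cite{CM15} is to construct its dispersive counterpart.

The dispersionless theory has since been developed in several directions: Lax functions with poles of arbitrary orders~\cite{WZ14}, principal hierarchies of KP and Whitham type~\cite{Ma23, MWZ24}, and the Stokes phenomenon~\cite{CH22}. On the dispersive side, Rossi~\cite{R26} recently obtained the 2D Toda hierarchy as a reduction of the double ramification hierarchy of the relative projective line. However, the only flows that survive this reduction are the ordinary 2D Toda flows and the space translation. To our knowledge the problem of~\cite{CM15} has remained open.

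In this article we solve it. We also show that the solution is unique for the given Poisson pencil, and that all the other bi-Hamiltonian flows can be deformed as well.

We now state the results. Fix integers $n,m\geq1$ and let $M$ be the space of pairs
\[
\la(z)=z^n+\sum_{k<n}u_kz^k,\qquad \bla(z)=\sum_{k\geq-m}\bar u_kz^k,
\]
holomorphic on neighbourhoods of $1\leq|z|<\infty$ and $0<|z|\leq1$ respectively. Put $w=\la+\bla$. Let $M_1\subset M$ be the open set where $\la$, $\bla$, $w$ do not vanish on the unit circle and have winding numbers $n$, $-m$, $1$. For $n=m=1$ the flows of~\cite{CM15} are generated by the functions
\begin{align*}
Q_{\alpha,p}&=-\frac{w^{\alpha+1}(\bla-\la)^p}{(\alpha+1)(2p)!!}\qquad(\alpha\in\Z,\ \alpha\neq-1),\\
Q_{-1,p}&=-\frac{(-\la)^p}{p!}\Big(\log\frac w\la+c_p-1\Big)-\frac{(\bla-\la)^p}{(2p)!!},\\
Q_{v,p}&=-\frac{(-\la)^p}{p!}\Big(\log\frac w\la+c_p-1\Big)+\frac{\bla^p}{p!}\big(\log(\bla w)-c_p-1\big),\\
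Q_{u,p}&=\frac{\bla^{p+1}}{(p+1)!},
\end{align*}
where $p\geq0$, $c_p=1+\dots+\frac1p$ and $c_0=0$.

Replacing $z$ by the shift $\Lambda=e^{\ep\pa_x}$ turns $\la$, $\bla$ into two Lax operators $L$, $\bL$. They do not commute, so an ordering has to be chosen. We use the Weyl ordering $Q\mapsto\wh Q$, which sends $(a\la+b\bla)^N$ to $(aL+b\bL)^N$. At each order in $\ep$ it is a differential operator acting on $Q$, so it applies to negative powers and logarithms. The Poisson brackets $\{,\}_1$, $\{,\}_2$ are those of Wu~\cite{Wu13}, a variant of those of Carlet~\cite{C05}. Their dispersionless limits are the brackets of~\cite{CM15} for $n=m=1$, and underlie the Frobenius manifolds of~\cite{WZ14} in general.

\begin{theoremA}
Let $n=m=1$. For $\beta\in\Z\cup\{u,v\}$ and $p\geq0$ the equations
\[
\ep\frac{\pa L}{\pa t^{\beta,p}}=[-(\wh Q_{\beta,p})_-,L],\qquad
\ep\frac{\pa\bL}{\pa t^{\beta,p}}=[(\wh Q_{\beta,p})_+,\bL]
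\]
define commuting flows on the loop space of $M_1$, which reduce at $\ep=0$ to the hierarchy of~\cite{CM15}. They have the form $\{\cdot,H_{\beta,p}\}_1$, where $H_{\beta,p}=\int h_{\beta,p}\,dx$ and the densities $h_{\beta,p}=(\wh Q_{\beta,p+1})_0$ are tau-symmetric. For $\alpha\in\Z$ and $p\geq-1$,
\begin{align*}
\{\cdot,H_{\alpha,p}\}_2&=(\alpha+p+2)\{\cdot,H_{\alpha,p+1}\}_1,\\
\{\cdot,H_{v,p}\}_2&=(p+1)\{\cdot,H_{v,p+1}\}_1+2\{\cdot,H_{u,p}\}_1,\\
\{\cdot,H_{u,p}\}_2&=(p+2)\{\cdot,H_{u,p+1}\}_1.
\end{align*}
The flow $t^{v,0}$ is the translation in $x$, and each flow of Ueno and Takasaki is a finite linear combination of the flows $t^{\beta,p}$.
\end{theoremA}

For the second result let $n,m$ be arbitrary. Let $M_*\subset M$ be the open set where $\bar u_{-m}\neq0$ and $w$ maps the unit circle, with non-vanishing derivative, bijectively onto a Jordan curve of winding number $1$ around the origin. For $n=m=1$ this is the Frobenius manifold of~\cite{CDM11}, and it contains the manifold $M_0$ of~\cite{CM15}.

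We call a local functional $F$ {\it bi-Hamiltonian} if the flow $\{\cdot,F\}_1$ preserves $\{,\}_2$. This is the case whenever the flow is also Hamiltonian for $\{,\}_2$. A {\it deformation} of a functional $F_0$ of differential degree $0$ is a formal series $\sum_{k\geq0}\ep^kF_k$ with $F_k$ of differential degree $k$.

\begin{theoremB}
Let $U\subset M_*$ be open and convex.
\begin{enumerate}
\item[i.] Every functional of degree $0$ on $U$ that is bi-Hamiltonian for the dispersionless pencil has exactly one deformation that is bi-Hamiltonian for the dispersive pencil.
\item[ii.] The flows of all these deformations commute.
\item[iii.] Near any $\pt_0\in U$ these deformations are exactly the functionals~\eqref{Hcycle}, and their flows have the Lax form~\eqref{Laxcycle}. Their germs at $\pt_0$ correspond bijectively to germs of holomorphic curves in the cotangent space, by $F\mapsto dF_0(\pt_0+te)$, where $e=(-1,1)$.
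\end{enumerate}
In particular, for this pencil the hierarchy of Theorem A is the only bi-Hamiltonian deformation of the principal hierarchy of $M_0$.
\end{theoremB}

Several ingredients have earlier sources. Invariant polynomials of the pencil spanned by two Lax matrices are the Hamiltonians of a classical Gaudin system, and Ben Abdeljelil~\cite{BA11} used them to prove the Liouville integrability of the 2-Toda lattice on a simple Lie algebra. For polynomial $Q$ our Hamiltonians are the analogue of these for difference operators. The Weyl calculus of non-commuting operators is classical~\cite{An69}, and so is the expansion of a function of one operator in derivatives of the function, see~\cite{GS05}. For semisimple pencils with finitely many components the analogue of Theorem B(i) follows from bi-Hamiltonian cohomology~\cite{DLZ06, CPS18, DLZ18}. Those proofs use a finite system of canonical coordinates. Here the canonical coordinates include a continuous family, and we argue differently.

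In the first section we introduce the Weyl calculus, prove Theorem A, and recover the logarithmic flows of~\cite{CDZ04, C06} as a limit. In the second section we prove Theorem B.

\section{The extended 2D Toda hierarchy}

\subsection{Analytic setting}

Let $D_0$ and $D_\infty$ be the discs $|z|\leq1$ and $|z|\geq1$ in the Riemann sphere, and $\Sone$ their common boundary. We write $\cH(K)$ for the functions holomorphic near a compact set $K$. Subscripts such as $>0$ or $0$ select parts of the Laurent expansion on $\Sone$, with $(\ )_+=(\ )_{\geq0}$ and $(\ )_-=(\ )_{<0}$. A prime means $\pa_z$. The tangent and cotangent spaces at $\pt=(\la,\bla)\in M$ are
\[
T=z^{n-1}\cH(D_\infty)\oplus z^{-m}\cH(D_0),\qquad
T^*=\frac{\cH(\Sone)}{z^{-n}\cH(D_\infty)}\oplus\frac{\cH(\Sone)}{z^{m+1}\cH(D_0)}.
\]
We use the notation
\[
y=\tfrac12(\bla-\la),\qquad e=\pa_\bla-\pa_\la,\qquad E=\la\pa_\la+\bla\pa_\bla ,
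\]
and we also regard $e$ as the vector $(-1,1)\in T$. Thus $ew=0$ and $ey=1$.

For $r>1$ let $T_r\subset T$ be the Banach space of pairs that are holomorphic and bounded on $r^{-1}<|z|<r$, so that $T=\bigcup_rT_r$. Consider maps from an open subset of $M\times T^k$ to $\C$, $\cH(\Sone)$, $T$ or $T^*$. Such a map is called holomorphic if, on each affine subspace parallel to some $T_r^{k+1}$, it is locally a holomorphic map into a Banach space of bounded holomorphic functions (or pairs of them) on an annulus around $\Sone$.

A {\it differential polynomial} is a holomorphic function of $\pt,\pt_x,\dots,\pa_x^k\pt$ which is polynomial in the derivatives. Its {\it degree} counts the $x$-derivatives. A {\it local functional} is an integral $F=\int_{S^1}f\,dx$ of a scalar differential polynomial, taken modulo constants, whose variational derivative $dF$ is a $T^*$-valued differential polynomial. We allow formal power series in $\ep$ of these objects. The identities we prove are local on $M$, so we take loops in a convex open set on which branches of the logarithms have been fixed.

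Let $\cA$ be the space of power series in $\ep$ whose coefficients $A(z,x)$ are holomorphic near $\Sone$ and smooth in $x\in S^1$. The composition of difference operators, written on symbols, is
\[
A\star B=\sum_{k\geq0}\frac{\ep^k}{k!}\,(z\pa_z)^kA\;\pa_x^kB .
\]
This product is local in $(z,x)$. We put $[A,B]=A\star B-B\star A$ and $A\circ B=\frac12(A\star B+B\star A)$. Then $[A,B]=\ep\{A,B\}+O(\ep^2)$, with $\{A,B\}=zA'B_x-zB'A_x$. Integration by parts shows that
\[
\Tr A=\frac1{2\pi i}\int_{S^1}\oint_{\Sone}A\,\frac{dz}z\,dx
\]
vanishes on commutators. A covector $(X,\bar X)$ is paired with a vector $(Z,\bar Z)$ by $\Tr(X\star Z+\bar X\star\bar Z)$. We write $L,\bL$ for $\la,\bla$ regarded as elements of $\cA$, and their powers are $\star$-powers.

\subsection{The Poisson pencil}

Given a covector $(X,\bar X)$, define $B$, $C$ and $\varphi(x)$ by
\begin{gather*}
B=L\circ X+\bL\circ\bar X,\qquad C=[L,X]+[\bL,\bar X],\\
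(\Lambda^n-1)\varphi=\tfrac12(\Lambda^n+1)C_0 .
\end{gather*}
Below $\varphi$ enters only through $\ep\varphi_x$, which is obtained from $C_0$ by applying a power series in $\ep\pa_x$.

\begin{proposition}[Wu~\cite{Wu13}]
The operators $P_1$, $P_2$ given by
\begin{align*}
\ep P_1(X,\bar X)=\big(&-[L,(X-\bar X)_-]+C_{\leq0},\ \ [\bL,(X-\bar X)_+]+C_{>0}\big),\\
\ep P_2(X,\bar X)=\big(&[L,B_-+\varphi]-L\circ C_{\leq0},\ \ [\bL,\varphi-B_+]+\bL\circ C_{>0}\big)
\end{align*}
define compatible Poisson brackets $\{F,G\}_i=\langle dF,P_i\,dG\rangle$.
\end{proposition}

In~\cite{Wu13} the operators are formal Laurent series, but the derivation applies to $\cA$ without change. By~\cite{LP89, OR89}, on an associative algebra with a non-degenerate trace form, the linear and quadratic $R$-brackets are compatible Poisson brackets whenever $R$ and its skew part solve the modified Yang-Baxter equation. On $\cA\oplus\cA$ one takes
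\[
R(X,Y)=(X_+-X_--2Y_-,\ Y_+-Y_-+2X_+),
\]
for which this hypothesis depends only on the splitting into negative, zero and positive powers of $z$. At the point $(L,-\bL)$ the two brackets give $-\ep P_1$ and $\ep P_2$ without the terms in $\varphi$. These terms are the Dirac correction which keeps the leading coefficient of $L$ equal to $1$.

The operators $P_i$ are skew-symmetric and take values in $T$, so they do not depend on the representative of the covector. The bracket of two local functionals is a local functional. Indeed, by the symmetry of second derivatives, its differential is the derivative of $dF$ along $P_idG$, minus that of $dG$ along $P_idF$, plus a term coming from the explicit dependence of $P_i$ on $L$, $\bL$.

We denote the values at $\ep=0$ by $P_i^0$. For $n=m=1$ they are the Poisson operators of~\cite{CM15}.

\subsection{Functions of the two Lax operators}

For a symbol $\mu$ write the $\star$-exponential of $s\mu$ as $e^{s\mu}V(s;\mu)$. Then
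\[
\pa_sV=\sum_{k\geq1}\frac{\ep^k}{k!}\big((z\pa_z)^k\mu\big)(\pa_x+s\mu_x)^kV,\qquad V(0;\mu)=1 .
\]
By induction, the coefficient of $\ep^k$ in $V$ is a polynomial in the derivatives of $s\mu$, with exactly $k$ derivatives in $x$ in each monomial. Expand
\[
V(1;a\la+b\bla)=\sum_{k,i,j}\ep^kV^k_{ij}\,a^ib^j .
\]
For each $k$ the sum is finite, and $V^k_{ij}$ is homogeneous of degree $i$ in the derivatives of $\la$ and of degree $j$ in those of $\bla$. For a holomorphic germ $Q$ of two variables define
\begin{equation}\label{weyl}
\wh Q=\sum_{k,i,j}\ep^k\,V^k_{ij}\,(\pa_\la^i\pa_\bla^jQ)(\la,\bla)=Q(\la,\bla)+O(\ep).
\end{equation}
For $Q=e^{a\la+b\bla}$ this is the $\star$-exponential of $aL+b\bL$. Hence $(a\la+b\bla)^N$ is sent to $(aL+b\bL)^N$. The definition is invariant under linear changes of the variables $(\la,\bla)$.

Let $\delta_{Z,\bar Z}$ be the derivative with respect to $(L,\bL)$ in the direction $(Z,\bar Z)$.

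\begin{lemma}\label{identities}
For arbitrary germs of symbols $L,\bL,A,Z,\bar Z$ and holomorphic germs $P,Q$ we have
\begin{align}
&\delta_{[A,L],[A,\bL]}\wh Q=[A,\wh Q],\label{conj}\\
&\delta_{0,[\wh Q,\bL]}\wh P-\delta_{0,[\wh P,\bL]}\wh Q=[\wh Q,\wh P],\label{key}\\
&L\star\wh{Q_\la}+\bL\star\wh{Q_\bla}=\wh{Q_\la}\star L+\wh{Q_\bla}\star\bL=\wh{EQ},\label{euler}\\
&\delta_{Z,\bar Z}\wh Q=\wh{Q_\la}\star Z+\wh{Q_\bla}\star\bar Z+z\pa_z\sigma+\pa_x\tau,\label{grad}
\end{align}
where $\sigma$ and $\tau$ are universal local expressions, linear in $dQ$ and its derivatives.
\end{lemma}

\begin{proof}
At a given point $(z,x)$ and a given order in $\ep$, the identities \eqref{conj}--\eqref{euler} involve finitely many Taylor coefficients of $P$ and $Q$. So it suffices to prove them for polynomials. By linearity we may assume $\wh Q=\mu^N$ and $\wh P=\nu^{K}$, where $\mu=aL+b\bL$ and $\nu=cL+d\bL$. By continuity we may assume $\Delta=ad-bc\neq0$.

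Now \eqref{conj} is the Leibniz rule, and \eqref{euler} follows from $\wh{Q_\la}=Na\mu^{N-1}$ and $\wh{Q_\bla}=Nb\mu^{N-1}$. Since $\Delta\bL=a\nu-c\mu$, the variation $(0,[\wh Q,\bL])$ changes $\nu$ by $\frac{ad}\Delta[\wh Q,\nu]$. Therefore it changes $\wh P$ by $\frac{ad}\Delta[\wh Q,\wh P]$. In the same way $(0,[\wh P,\bL])$ changes $\wh Q$ by $\frac{bc}\Delta[\wh Q,\wh P]$. Subtracting gives \eqref{key}.

For \eqref{grad}, move all derivatives off $Z$ and $\bar Z$ in the expression $\delta_{Z,\bar Z}\wh Q-\wh{Q_\la}\star Z-\wh{Q_\bla}\star\bar Z$. This defines $\sigma$, $\tau$ and leaves a remainder $gZ+\bar g\bar Z$. If $\wh Q=\mu^N$, the expression has zero trace for all $L,\bL,Z,\bar Z\in\cA$, so $g=\bar g=0$. Since $g$ and $\bar g$ depend at each order on finitely many Taylor coefficients of $Q$, they always vanish.
\end{proof}

For a function $f$ of $\la$ alone, \eqref{euler} says that $L\star\wh f=\wh f\star L=\wh{\la f}$. The same holds for $\bla$.

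\subsection{The extended hierarchy: Lax formulation and tau symmetry}

Call $Q$ {\it admissible} at $\pt_0\in M$ if it is a germ that continues analytically along the closed path $\pt_0(z)$, $z\in\Sone$, and returns to itself. Then $\wh Q\in\cA$ for all loops near $\pt_0$. For $n=m=1$ the functions $w/\la$ and $\bla w$ have winding number zero on $M_1$, so all the $Q_{\beta,p}$ are admissible there.

For admissible $Q$ put
\begin{equation}\label{lax}
\ep\,\pa_QL=[-\wh Q_-,L],\qquad \ep\,\pa_Q\bL=[\wh Q_+,\bL].
\end{equation}
The right-hand sides are divisible by $\ep$ and form a $T$-valued differential polynomial at each order. Hence $\pa_Q$ is a local vector field.

\begin{proposition}\label{commute}
For admissible $P$ and $Q$,
\begin{equation}\label{zs}
\ep\big(\pa_Q\wh P-\pa_P\wh Q\big)=[\wh Q_+,\wh P_+]-[\wh Q_-,\wh P_-].
\end{equation}
Consequently $[\pa_P,\pa_Q]=0$ and $\pa_Q(\wh P)_0=\pa_P(\wh Q)_0$.
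\end{proposition}

\begin{proof}
Write $\wh Q_+=\wh Q-\wh Q_-$ in \eqref{lax}. By \eqref{conj},
\[
\ep\,\pa_Q\wh P=-[\wh Q_-,\wh P]+\delta_{0,[\wh Q,\bL]}\wh P .
\]
By \eqref{key} the left-hand side of \eqref{zs} is then $-[\wh Q_-,\wh P]+[\wh P_-,\wh Q]+[\wh Q,\wh P]$, which equals the right-hand side.

The two projections of \eqref{zs} read $\ep(\pa_QA_P-\pa_PA_Q)=[A_Q,A_P]$, with $A_Q=-\wh Q_-$ and $A_Q=\wh Q_+$ respectively. By the Jacobi identity they give $[\pa_Q,\pa_P]L=0$ and $[\pa_Q,\pa_P]\bL=0$. Finally, the right-hand side of \eqref{zs} has no term in $z^0$.
\end{proof}

\begin{example}\label{logs}
On $M_1$ the function $\la$ has no zeros in $D_\infty$ and $z^m\bla$ has no zeros in $D_0$, by the argument principle. Define $\ell$ and $\bar\ell$ by
\[
\tfrac1n\wh{\log\la}=\log z+\ell,\qquad \tfrac1m\wh{\log\bla}=-\log z+\bar\ell ,
\]
where $\log(\la/z^n)$ vanishes at $\infty$. The homogeneity of the $V^k_{ij}$ and the bound $\la_x=O(z^{n-1})$ give $\ell\in z^{-1}\cH(D_\infty)$ and $\bar\ell\in\cH(D_0)$ at each order in $\ep$. Since $[\log z,A]=\ep A_x$, we obtain from \eqref{euler}
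\begin{equation}\label{ell}
[L,\ell]=\ep L_x,\qquad[\bar\ell,\bL]=\ep\bL_x .
\end{equation}
Thus the flow of $\frac1n\log\la+\frac1m\log\bla$ is $\pa_x$. For $n=m=1$ this function is $Q_{v,0}$.
\end{example}

\begin{remark}
The ordering $\la^a\bla^b\mapsto L^a\star\bL^b$ also has an expansion of the form \eqref{weyl} and satisfies \eqref{conj}. It satisfies \eqref{key} as well, because the variation of $L^c\star\bL^d$ along $(0,[L^a\star\bL^b,\bL])$ is $L^{a+c}\star\bL^{b+d}-L^c\star\bL^d\star L^a\star\bL^b$. It therefore gives a second commuting tau-symmetric deformation containing the 2D Toda flows. So commutativity and tau symmetry cannot replace the bi-Hamiltonian condition in the uniqueness statement of Theorem B.
\end{remark}

\subsection{The extended hierarchy: bi-Hamiltonian formulation}

\begin{proposition}\label{biham}
For admissible $Q$ the functional $H_Q=\Tr\wh Q$ satisfies
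\[
P_1\,dH_Q=\pa_{eQ},\qquad P_2\,dH_Q=\pa_{EQ}.
\]
\end{proposition}

\begin{proof}
By \eqref{grad}, $dH_Q$ is represented by $(X,\bar X)=(\wh{Q_\la},\wh{Q_\bla})$. Then $\bar X-X=\wh{eQ}$, and \eqref{euler} gives $C=0$ and $B=\wh{EQ}$. Substituting in $P_1$ and $P_2$ gives \eqref{lax}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The flows are the $\pa_{Q_{\beta,p}}$. By \eqref{weyl} they reduce at $\ep=0$ to $(\{-(Q_{\beta,p})_-,\la\},\{(Q_{\beta,p})_+,\bla\})$, which are the flows of~\cite{CM15}. Proposition~\ref{commute} gives their commutativity and the tau symmetry
\[
\frac{\pa h_{\beta,p-1}}{\pa t^{\gamma,q}}=\frac{\pa h_{\gamma,q-1}}{\pa t^{\beta,p}} .
\]
Direct differentiation, as in~\cite{CM15}, shows that for $p\geq0$
\begin{gather*}
eQ_{\beta,p+1}=Q_{\beta,p},\qquad EQ_{\alpha,p}=(\alpha+p+1)Q_{\alpha,p},\\
EQ_{v,p}=pQ_{v,p}+2eQ_{u,p},\qquad EQ_{u,p}=(p+1)Q_{u,p}.
\end{gather*}
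With Proposition~\ref{biham} these give the Hamiltonian form and the recursion relations. The flow $t^{v,0}$ was computed in Example~\ref{logs}.

For $Q=\la^k$ and $Q=-\bla^k$, equations \eqref{lax} are the commutators of both Lax operators with $(L^k)_+$ and $(\bL^k)_-$ respectively. These are the flows of~\cite{UT84}. They are combinations of our flows because $Q_{u,k-1}$ and the $Q_{\alpha,k-\alpha-1}$, $0\leq\alpha<k$, form a basis of the homogeneous polynomials of degree $k$.
\end{proof}

\subsection{Reduction to the extended Toda hierarchies}

The bigraded Toda hierarchy lives on the locus $L+\bL=0$, where $\log w$ is singular. Its logarithmic flows can nevertheless be recovered. On $M_1$ consider the admissible function
\begin{gather*}
Q=\frac{(-\la)^p}{n\,p!}(\log\la-c_p)+\frac{\bla^p}{m\,p!}(\log\bla-c_p)+S,\\
S=\frac{\bla^p-(-\la)^p}{p!}(\log w-1),
\end{gather*}
which is $Q_{v,p}$ when $n=m=1$.

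\begin{proposition}
The equations of $\pa_Q$ extend to the set where $\bar u_{-m}\neq0$ and $w$ has winding number $1$. Let $K=z^n+\dots+k_{-m}z^{-m}$ with $k_{-m}\neq0$, and let $(L,\bL)=(K,-K)+\kappa(Z,\bar Z)$, where $(Z,\bar Z)\in T$ and $Z+\bar Z$ has winding number $1$. As $\kappa\to0^+$ the equations tend, at each order in $\ep$, to
\begin{equation}\label{ebth}
\ep\,\pa K=\frac{(-1)^p}{p!}\Big[\Big(K^p\star\big(\ell+\bar\ell-(\tfrac1n+\tfrac1m)c_p\big)\Big)_+,K\Big],
\end{equation}
where $\ell$ and $\bar\ell$ are expanded at $\infty$ and at $0$ respectively.
\end{proposition}

\begin{proof}
We have $\wh Q=a+\bar a+s$, where
\begin{gather*}
a=\frac{(-L)^p}{p!}\star\Big(\ell-\frac{c_p}n\Big),\qquad
\bar a=\frac{\bL^p}{p!}\star\Big(\bar\ell-\frac{c_p}m\Big),\\
s=\wh S-\frac{\bL^p-(-L)^p}{p!}\log z .
\end{gather*}
By \eqref{ell} the Lax equations become
\begin{align*}
\ep\,\pa_QL&=\tfrac\ep{p!}(-L)^p\star L_x+[a_+-\bar a_--s_-,L],\\
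\ep\,\pa_Q\bL&=\tfrac\ep{p!}\bL^p\star\bL_x+[a_+-\bar a_-+s_+,\bL].
\end{align*}
The Laurent polynomials $a_+$ and $\bar a_-$ depend only on the expansions at $\infty$ and $0$, and $s$ is single-valued when $w$ has winding number $1$. This gives the extension.

Now write \eqref{weyl} in the variables $(w,y)$. The coefficient of $\pa_w^i\pa_y^jS$ is $O(\kappa^i)$, and $S$ is a polynomial times $w(\log w-1)$. Hence $s=O(\kappa\log\kappa)$. In the limit the two equations coincide, and the identity $\frac\ep{p!}(-K)^p\star K_x=[\bar a,K]$ gives \eqref{ebth}.
\end{proof}

Up to the sign of the time, \eqref{ebth} is the logarithmic Lax equation of~\cite{CDZ04, C06}, with $\frac12(\ell+\bar\ell)$ in the role of $\log K$. The constant $\frac1m\log(-1)$ contained in $\bar\ell$ adds a multiple of an ordinary Toda flow.

\section{The bi-Hamiltonian flows of the Toda pencil}

In this section we fix $\pt_0=(\la_0,\bla_0)\in M_*$. We first enlarge the family $H_Q$. Then we show that a bi-Hamiltonian functional is determined by its differential on the line $\pt_0+te$, and that the enlarged family realizes all possible data on this line.

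\subsection{Hamiltonians associated with cycles}

Take a finite graph in $\C\setminus\{0\}$ with smooth oriented edges $\gamma_j$. We assume that $\Sone$ is a union of edges, oriented counterclockwise. The other edges lie in $D_\infty$ or in $D_0$, and we call them exterior or interior.

A {\it cycle} $\cQ$ assigns to each edge a germ $Q_j$, continued analytically along the image of $\gamma_j$ under $\pt_0$, $\la_0$ or $\bla_0$, with the following properties.
\begin{itemize}
\item $Q_j$ is a function of $(\la,\bla)$ on the edges of $\Sone$, of $\la$ on the exterior edges, and of $\bla$ on the interior edges.
\item The differentials $dQ_j$ are {\it balanced}: at each vertex the sum over the incoming edges equals the sum over the outgoing edges.
\end{itemize}
An admissible function is a cycle supported on $\Sone$. For loops near $\pt_0$ put
\begin{equation}\label{Hcycle}
H_\cQ=\frac1{2\pi i}\sum_j\int_{S^1}\int_{\gamma_j}\wh Q_j\,\frac{dz}z\,dx .
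\end{equation}
By \eqref{weyl} this is a deformation of its value $H^0_\cQ$ at $\ep=0$.

For a balanced family of functions $A_j$ holomorphic near $\gamma_j$, consider the Cauchy integral
\[
\cC(A_j)(z)=\frac1{2\pi i}\sum_j\int_{\gamma_j}\frac{A_j(\xi)}{\xi-z}\,d\xi .
\]
It vanishes at $\infty$ and has jump $A_j$ (left value minus right value) across $\gamma_j$. It is piecewise holomorphic, in the sense that it extends holomorphically from each face across each boundary point. To see this at a vertex, subtract on the adjacent sectors the partial sums of the $\pm A_j$, which is consistent by the balance condition. What remains has no jumps and at most logarithmic growth, so its singularity is removable. By Liouville's theorem these properties characterize $\cC(A_j)$.

If the germs $R_j$ of a cycle $\cR$ are themselves balanced, we generalize \eqref{lax} by
\begin{equation}\label{Laxcycle}
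\ep\,\pa_\cR L=[\cC(\wh R_j),L]\ \ \text{on }|z|>1,\qquad
\ep\,\pa_\cR\bL=[\cC(\wh R_j),\bL]\ \ \text{on }|z|<1 .
\end{equation}
The commutators have no jumps, because functions of $\la$ commute with $L$ and functions of $\bla$ with $\bL$. For any cycle $\cQ$ this applies to $\cR=e\cQ$ and to $\cR=E\cQ$.

\begin{proposition}\label{cycleham}
For any cycle, $H_\cQ$ is a local functional and
\[
P_1\,dH_\cQ=\pa_{e\cQ},\qquad P_2\,dH_\cQ=\pa_{E\cQ}.
\]
\end{proposition}

\begin{proof}
Let $X$ and $\psi$ be the restrictions of $z^{1-n}\cC(z^{n-1}\wh{Q_{j,\la}})$ to $|z|<1$ and $|z|>1$. Let $\bar\psi$ and $\bar X$ be the restrictions of $-z^{m+1}\cC(z^{-m-1}\wh{Q_{j,\bla}})$ to $|z|<1$ and $|z|>1$. Then $X,\bar X$ are holomorphic near $\Sone$, the functions $\psi,\bar\psi$ are piecewise holomorphic, and
\begin{equation}\label{resol}
\begin{aligned}
&X=\wh{Q_{j,\la}}+\psi,\quad\bar X=\wh{Q_{j,\bla}}+\bar\psi\quad\text{on the edges of }\Sone,\\
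&\psi\text{ has jumps }\wh{Q_{j,\la}}\text{ and is }O(z^{-n})\text{ at }\infty,\\
&\bar\psi\text{ has jumps }-\wh{Q_{j,\bla}}\text{ and is }O(z^{m+1})\text{ at }0 .
\end{aligned}
\end{equation}

Vary \eqref{Hcycle} along $(Z,\bar Z)\in T$ and use \eqref{grad}. The boundary terms $\sigma$ cancel at the vertices, and we are left with the integrals of $\wh{Q_{j,\la}}\star Z+\wh{Q_{j,\bla}}\star\bar Z$. The form $(\psi\star Z)\,dz/z$ is holomorphic on each exterior face, and $(\bar\psi\star\bar Z)\,dz/z$ on each interior face. By Cauchy's theorem and \eqref{resol} the variation equals $\Tr(X\star Z+\bar X\star\bar Z)$. So $dH_\cQ=(X,\bar X)$. Note that this conclusion holds for any solution of \eqref{resol}.

The commutators $[L,\psi]$ and $[\bL,\bar\psi]$ have no jumps, hence lie in $\cH(D_\infty)$ and $z\cH(D_0)$. By \eqref{euler} their sum is $C$. Thus
\[
C_{\leq0}=[L,\psi],\qquad C_{>0}=[\bL,\bar\psi].
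\]
If $\psi=\xi(x)z^{-n}+\dots$ at $\infty$, then $C_0=(\Lambda^n-1)\xi$. So we may take $\varphi=\frac12(\Lambda^n+1)\xi$, which is the value of $L\circ\psi$ at $\infty$.

Using $L\circ[L,\psi]=[L,L\circ\psi]$ and the same identity for $\bL$, we find $\ep P_i\,dH_\cQ=([A_i,L],[A_i,\bL])$, where
\begin{align*}
&A_1=(X-\bar X)_--\psi, &&A_2=L\circ\psi-B_--\varphi &&\text{on }|z|>1,\\
&A_1=-(X-\bar X)_+-\bar\psi, &&A_2=B_+-\bL\circ\bar\psi-\varphi &&\text{on }|z|<1 .
\end{align*}
Both functions are piecewise holomorphic on the sphere and vanish at $\infty$. By \eqref{resol} and \eqref{euler} their jumps are $\wh{eQ_j}$ and $\wh{EQ_j}$. Hence $A_1=\cC(\wh{eQ_j})$ and $A_2=\cC(\wh{EQ_j})$.
\end{proof}

\begin{proposition}\label{cyclebiham}
Every $H_\cQ$ is bi-Hamiltonian near $\pt_0$.
\end{proposition}

\begin{proof}
Consider $Y=E+ce=(\la-c)\pa_\la+(\bla+c)\pa_\bla$. For a large constant $c$, the function $\la_0-c$ has no zeros on the exterior edges and $\bla_0+c$ has none on the interior edges. Moreover $Y$ is transversal to the complex curve $z\mapsto\pt_0(z)$ near $\Sone$, since the relevant determinant is $\la_0\bla_0'-\bla_0\la_0'-cw_0'$ and $w_0'\neq0$ there.

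Solve $YR_j=eQ_j$ on each edge. On exterior and interior edges we take $R_j$ to be a function of one variable. Then $dR_j$ is a fixed multiple of $dQ_j$, so the $dR_j$ are balanced at the vertices off $\Sone$. On the edges of $\Sone$ we take the solution that vanishes on the curve $\pt_0(z)$.

At a vertex on $\Sone$ the signed sum of the $R_j$ is a first integral of $Y$, because the $eQ_j$ are balanced. By transversality, restriction to the curve identifies such first integrals with holomorphic functions of $z$. The additive Cousin problem on a thin annulus is solvable. We can therefore add first integrals to the $R_j$ on the edges of $\Sone$ so that all these sums vanish.

We obtain a cycle $\cR$ with $P_1dH_\cQ=(P_2+cP_1)dH_\cR$. This vector field preserves $P_1$ and $P_2+cP_1$, hence also $P_2$.
\end{proof}

\subsection{Rigidity}

In this subsection $\ep=0$. We work in a small ball around $\pt_0$ in $\pt_0+T_r$, with $r>1$ arbitrary. A differential polynomial that vanishes on such a ball for every $r$ vanishes on any convex domain containing $\pt_0$.

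By the {\it Taylor components} of a differential polynomial we mean its homogeneous parts with respect to $\pt-\pt_0$ and its $x$-derivatives. We will use the following fact.
\begin{quote}
$(*)$ Let $a$ be a Taylor component of positive order with values in a vector space. If $\pa_xa$ takes values in a linear subspace, then so does $a$.
\end{quote}
To see it, compose with a linear form vanishing on the subspace and restrict $\pt-\pt_0$ to a finite-dimensional space, where the kernel of $\pa_x$ consists of the constants.

\begin{lemma}\label{casimir}
A local functional $K$ of positive degree with $P_1^0dK=0$ vanishes.
\end{lemma}

\begin{proof}
Suppose $dK\neq0$ and let $(\om,\bom)$ be its lowest Taylor component, which has positive order. The lowest component of $P_1^0dK$ is the $x$-derivative of
\[
\big(-z\la_0'(\om-\bom)_-+g_{\leq0},\ \ z\bla_0'(\om-\bom)_++g_{>0}\big),\qquad g=z\la_0'\om+z\bla_0'\bom .
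\]
By $(*)$ this pair vanishes. Its entries add up to $zw_0'(\om_++\bom_-)$, so $\om_+=\bom_-=0$. The first entry is then $(z\bla_0'\bom)_{\leq0}-(z\la_0'\om)_{>0}$. Since $\bar u_{-m}\neq0$, we get $\om\in z^{-n}\cH(D_\infty)$ and $\bom\in z^{m+1}\cH(D_0)$. So the covector is zero, a contradiction. Hence $K$ is constant, and it vanishes on constant loops.
\end{proof}

\begin{lemma}\label{moments}
Let $f$ be a holomorphic function on the ball with $f(\pt+te)=f(\pt)+t$. Let $\Psi$ be a scalar differential polynomial such that $\int f^p\,\Psi\,dx=0$ for all $p\geq0$ and all loops. Then $\Psi=g(f)f_x$ near $\pt_0$, for a holomorphic function $g$ of one variable.
\end{lemma}

\begin{proof}
The function $g$ is determined by the restriction of $\Psi$ to the line $\pt_0+te$. So it is enough to work on a finite-dimensional affine subspace containing this line, with local coordinates $f,s^1,\dots,s^k$. For every constant $c$ the variational derivatives of $(f-c)^p\Psi$ vanish identically. We evaluate them at jets with $f=c$.

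Suppose that $s^i$ occurs in $\Psi$, with highest derivative $s^i_j=\pa_x^js^i$, $j\geq0$. For $p=j$ the variational derivative in $s^i$ is $(-1)^jj!\,f_x^j\,\pa\Psi/\pa s^i_j$, which is not zero. Thus $\Psi$ depends only on the jets of $f$. The same computation excludes derivatives of $f$ of order $j\geq2$. Finally, $p=1$ gives $\Psi=f_x\,\pa\Psi/\pa f_x$.
\end{proof}

\begin{proposition}\label{rigid}
Let $F$ be a local functional of degree $d\geq0$ which is bi-Hamiltonian for $P_1^0,P_2^0$. If $dF$ vanishes on the constant loops $\pt_0+te$ for small $t$, then $dF=0$. In particular $F=0$ if $d>0$.
\end{proposition}

\begin{proof}
Write $dF=(\om,\bom)$ with $\om\in z^{1-n}\cH(D_0)$ and $\bom\in z^m\cH(D_\infty)$. For admissible $Q$, integration by parts gives
\begin{equation}\label{Phi}
\pa_QF=\Tr(Q\,\Phi),\qquad\Phi=\{\bla,\bom\}_{\leq0}-\{\la,\om\}_{>0}.
\end{equation}

{\it First part.} We show that
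\begin{equation}\label{cons}
\pa_{w^ky^p}F=0\qquad\text{for }p\geq0,\ k\in\Z\setminus\{-p,\dots,0\}.
\end{equation}
Put $K_p=\{H^0_{w^ky^p},F\}_1$, a functional of degree $d+1$. We have $K_0=0$ because $e(w^k)=0$. By Proposition~\ref{biham},
\[
(p+1)\,P_2^0\,dH^0_{w^ky^p}=(k+p)\,P_1^0\,dH^0_{w^ky^{p+1}} .
\]
The flow of $F$ preserves both operators, so the Lie derivative along it gives $(p+1)P_2^0dK_p=(k+p)P_1^0dK_{p+1}$. By Lemma~\ref{casimir} and induction, $K_{p+1}=0$ whenever $k(k+1)\cdots(k+p)\neq0$. Since $K_{p+1}=-(p+1)\pa_{w^ky^p}F$, this is \eqref{cons}. The equation also holds for $k=p=0$, because the flow of $Q=1$ is zero.

{\it Second part.} We show that $\Phi=0$. Let $\Gamma=w_0(\Sone)$. On a small ball the inverse function $z(\zeta)$ of $w(z)$ is defined on a fixed neighbourhood of $\Gamma$. There we put
\[
y_\zeta=y(z(\zeta)),\qquad\Psi_\zeta=\frac{\Phi}{zw'}(z(\zeta)),\qquad I_p(\zeta)=\int y_\zeta^p\,\Psi_\zeta\,dx .
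\]
Note that $y_\zeta(\pt+te)=y_\zeta(\pt)+t$. By \eqref{Phi}, the left-hand side of \eqref{cons} is $\frac1{2\pi i}\oint_\Gamma\zeta^kI_p(\zeta)\,d\zeta$. Since $\Gamma$ surrounds the origin, a function in $\cH(\Gamma)$ is determined by these moments. Therefore $I_0=0$, and $\zeta I_p(\zeta)$ is a polynomial of degree at most $p$.

Suppose $I_p\neq0$. Let $J(\phi)$ be its lowest homogeneous part, of order $N$, as a function of the loop $\phi=\pt-\pt_0$. Let $l_\zeta$ be the differential of $y_\zeta$ at $\pt_0$, that is,
\[
l_\zeta(Z,\bar Z)=\frac{\la_0'\bar Z-\bla_0'Z}{w_0'}\Big|_{z=w_0^{-1}(\zeta)} .
\]
We claim that $J(\phi)(\zeta)=0$ if $l_\zeta(\phi(x))=0$ for all $x$. In that case $c_s(x)=y_\zeta(\pt_0+s\phi(x))-y_\zeta(\pt_0)$ is $O(s^2)$. On the loop $\pt_0+s\phi-c_se$ the function $y_\zeta$ is constant, so $I_p(\zeta)=y_\zeta^pI_0(\zeta)=0$ on this loop. Dividing by $s^N$ and letting $s\to0$ proves the claim.

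Choose $N+p+1$ distinct points $\zeta_j\in\Gamma$ with $\la_0'(w_0^{-1}(\zeta_j))\neq0$. Taking $Z=0$ and $\bar Z$ a polynomial, we find vectors $v_j$ with $l_{\zeta_i}(v_j)=\delta_{ij}$. Any loop can be written as $\phi=\phi_*+\sum_j\phi_j(x)v_j$, with $\phi_*$ in the kernel of all the $l_{\zeta_j}$. Consider
\[
J\Big(\phi_*+\sum_js_j\phi_jv_j\Big),
\]
a polynomial of degree at most $N$ in the variables $s_j$. If $p+1$ of the $s_j$ are zero, then by the claim this function of $\zeta$ vanishes at $p+1$ points, hence identically. But each monomial omits at least $p+1$ of the variables. So the polynomial is zero and $J=0$, a contradiction.

Thus all the $I_p$ vanish, and Lemma~\ref{moments} gives $\Psi_\zeta=g_\zeta(y_\zeta)\,\pa_xy_\zeta$. If $d>0$ then $g_\zeta=0$, because $\Psi_\zeta$ has degree $d+1$. If $d=0$ then $dF$, and hence $\Phi$, vanishes on all loops contained in the line $\pt_0+te$, so again $g_\zeta=0$.

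{\it Third part.} We deduce that $dF=0$. The equation $\Phi=0$ means that $\{\la,\om\}\in\cH(D_\infty)$ and $\{\bla,\bom\}\in z\cH(D_0)$. Suppose $\om\neq0$, with Taylor components $\om_N\neq0$, $\om_{N+1},\dots$, where $N\geq1$. With $\phi=\la-\la_0$ and $\om_{N-1}=0$ we have
\begin{equation}\label{recur}
z\la_0'\,\pa_x\om_{j+1}\equiv z\phi_x\,\om_j'-z\phi'\,\pa_x\om_j\pmod{\cH(D_\infty)} .
\end{equation}
By $(*)$ and induction, $z\la_0'\om_N\in\cH(D_\infty)$ and all the $\om_j$ are meromorphic on $D_\infty$.

Suppose that $\om_N$ has a pole at a finite point $q\in D_\infty$, and let $k\geq1$ be its maximal order over all jets. Then $|q|>1$ and $\la_0'=a(z-q)^\mu+\cdots$ with $a\neq0$, $\mu\geq1$. By \eqref{recur} and $(*)$, the pole of $\om_{N+j}$ at $q$ has order at most $k_j=k+j(\mu+1)$, and the coefficients $b_j$ of $(z-q)^{-k_j}$ satisfy
\[
a\,\pa_xb_{j+1}=k_j\,b_j\,f_x,\qquad f=-\phi(q).
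\]
Integrating by parts, for $p\geq1$,
\[
\int f^p\,\pa_xb_j\,dx=-\frac{pa}{k_j}\int f^{p-1}\,\pa_xb_{j+1}\,dx .
\]
By induction on $p$ all these integrals vanish. Lemma~\ref{moments}, applied to $\pa_xb_0$, shows that $b_0$ is a function of $f$ alone. By hypothesis $b_0$ vanishes on the constant loops $\pt_0+te$, where $f=t$. So $b_0=0$, contrary to the choice of $k$.

Hence $\om_N$ has no finite poles in $D_\infty$, and $z\la_0'\om_N\in\cH(D_\infty)$ gives $\om_N\in z^{-n}\cH(D_\infty)$. This forces $\om_N=0$, a contradiction. So $\om=0$.

The same argument applies to $\bom$ on $D_0$, with $f=\bla(q)-\bla_0(q)$ at a zero $q$ of $\bla_0'$. Since $\bar u_{-m}\neq0$, it puts the lowest component of $\bom$ in $z^{m+1}\cH(D_0)$. So $\bom=0$.
\end{proof}

\subsection{Interpolation along the unit vector field}

\begin{proposition}\label{interp}
For every germ of holomorphic curve $t\mapsto(\om,\bom)$ in $T^*$ there is a cycle $\cQ$ such that $dH^0_\cQ(\pt_0+te)=(\om,\bom)$ for small $t$.
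\end{proposition}

\begin{proof}
Represent the curve by functions $\om(z,t)$, $\bom(z,t)$ holomorphic near $\Sone\times\{0\}$. In this proof $\la=\la_0(z)-t$, $\bla=\bla_0(z)+t$, and the bracket $\{,\}$ is taken with $t$ in place of $x$. Put $C=\{\la,\om\}+\{\bla,\bom\}$ and consider the equations
\begin{equation}\label{transport}
\{\la,\psi\}=C_{\leq0}\ \text{ on }D_\infty,\qquad\{\bla,\bar\psi\}=C_{>0}\ \text{ on }D_0 .
\end{equation}

The first reads $(\pa_z+\la_0'\pa_t)\psi=C_{\leq0}/z$. The vector field has no zeros, so there are local solutions near each finite point of $D_\infty\times\{0\}$. Near $\infty$ we divide by $\la_0'$. The field $\pa_t+(\la_0')^{-1}\pa_z$ is holomorphic there and tangent to $z=\infty$, and the right-hand side is $O(z^{-n})$. So the solution with $\psi(z,0)=0$ is $O(z^{-n})$. In the same way the second equation has local solutions everywhere on $D_0\times\{0\}$, and one that is $O(z^{m+1})$ at $0$.

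Choose a graph whose faces are so small that each closed face lies in the domain of one of these solutions. This defines piecewise holomorphic solutions $\psi$, $\bar\psi$ of \eqref{transport}. To the edges we attach the $1$-forms in $(z,t)$
\[
\theta_j=\begin{cases}
(\om-\psi)\,d\la+(\bom-\bar\psi)\,d\bla&\text{on the edges of }\Sone,\\
(\text{jump of }\psi)\,d\la&\text{on the exterior edges},\\
-(\text{jump of }\bar\psi)\,d\bla&\text{on the interior edges}.
\end{cases}
\]
They are balanced, because they are the jumps of one piecewise defined form. Near $\Sone$ this form is $\om\,d\la-\bar\psi\,d\bla$ inside and $\psi\,d\la-\bom\,d\bla$ outside.

By \eqref{transport} all the $\theta_j$ are closed. For instance, on $\Sone$ the form $d\theta_j$ is a multiple of
\[
\{\la,\om-\psi\}+\{\bla,\bom-\bar\psi\}=C-C_{\leq0}-C_{>0}=0 .
\]
Since $w_0'\neq0$ on $\Sone$, the pair $(\la,\bla)$ is a local coordinate system there. On the other edges $\la$, respectively $\bla$, is a submersion. Hence $\theta_j=dQ_j$, where the $Q_j$ form a cycle.

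On each constant loop $\pt_0+te$ the functions $\om,\bom,\psi,\bar\psi$ solve \eqref{resol} at $\ep=0$. As noted in the proof of Proposition~\ref{cycleham}, this implies $dH^0_\cQ=(\om,\bom)$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem B]
The lowest non-zero coefficient of a bi-Hamiltonian series in $\ep$ is bi-Hamiltonian for $P_1^0,P_2^0$. By Proposition~\ref{rigid}, a bi-Hamiltonian series whose coefficients are homogeneous of positive degree is therefore zero. This applies to the difference of two bi-Hamiltonian deformations of the same functional, which proves uniqueness. It also applies to the first bracket of any two bi-Hamiltonian deformations, which proves (ii).

Let $F_0$ be of degree $0$ and bi-Hamiltonian for $P_1^0,P_2^0$, and let $\pt_0\in U$. By Proposition~\ref{interp} there is a cycle with $dH^0_\cQ=dF_0$ on the line $\pt_0+te$. By Proposition~\ref{cyclebiham} the functional $H_\cQ$ is bi-Hamiltonian, so $F_0-H^0_\cQ$ is bi-Hamiltonian for the dispersionless pencil. Proposition~\ref{rigid} gives $F_0=H^0_\cQ$ near $\pt_0$. Thus $H_\cQ$ is a bi-Hamiltonian deformation of $F_0$ near $\pt_0$.

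By uniqueness the differentials of these local deformations agree on overlaps. They define a closed $1$-form, which on the convex set $U$ is the differential of a local functional, by the usual homotopy formula. This proves (i).

The same argument gives the first assertion of (iii), and the Lax form is Proposition~\ref{cycleham}. The map $F\mapsto dF_0(\pt_0+te)$ is injective by Proposition~\ref{rigid} and (i), and surjective by Propositions~\ref{interp} and~\ref{cyclebiham}.

Finally, the Hamiltonians of Theorem A are of the form \eqref{Hcycle}. So on $M_0$ they are the unique bi-Hamiltonian deformations of the Hamiltonians of~\cite{CM15}.
\end{proof}

\section*{Concluding remarks}

We have lifted the Lax, bi-Hamiltonian and tau structures of the extended dispersionless 2D Toda hierarchy to all orders in the dispersion parameter. Since Propositions~\ref{commute} and~\ref{biham} hold for all admissible functions, they apply equally to the ``orthogonal'' principal hierarchy of~\cite{CM15}.

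Three questions are not addressed here. First, our flows are formal series in $\ep$, as are the logarithmic flows of~\cite{CDZ04}, and we make no claim about convergence. Second, uniqueness is proved for the fixed pencil $P_1,P_2$; the deformations of the pencil itself remain to be classified. Third, in finite dimension the topological deformation is singled out by the linear action of the Virasoro symmetries on the tau function~\cite{DZ01}. We do not know whether the hierarchy of Theorem A has a characterization of this kind.

\end{document}
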